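\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\SSS}{\mathbb S}
\newcommand{\A}{\mathscr A}
\newcommand{\E}{\mathcal E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\CMO}{CMO}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
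\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric factorisation holds only on the line]{Isometric factorisation by compensated compactness quantities holds only on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindberg asked when a quadratic compensated compactness quantity maps the unit ball of $L^2$ onto the unit ball of a renormed Hardy space $\Ha^1(\R^n)$. We answer the question for all quantities formed from continuous homogeneous Fourier multipliers. When $n\ge2$ this never happens, even if any finite number of terms is allowed. When $n=1$ it happens exactly when a certain singular value is multiple. We also remove the extra hypothesis from Lindberg's theorem on the duality mapping and strengthen its conclusions.
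\end{abstract}

\maketitle

\section{Introduction}
The real Hardy space $\Ha^1(\R^n)$ consists of the integrable functions whose Riesz transforms are integrable. It is the dual of $\CMO(\R^n)$, the closure of the test functions in $\operatorname{BMO}(\R^n)$. On the line, its elements are the real parts of functions $F$ in the analytic Hardy space $\Ha^1(\C_+)$, and a theorem of F.~Riesz factorises these with no loss of norm:
\begin{equation}\label{e:Riesz}
F=h_1h_2,\qquad h_1,h_2\in\Ha^2(\C_+),\qquad \norm{h_1}_2^2=\norm{h_2}_2^2=\norm F_1
\end{equation}
(see \cite{Dur70}). In higher dimensions, the works \cite{CRW76,CLMS93} provide \emph{weak} factorisations $f=\sum_{j=1}^\infty Q\omega_j$, where $Q$ is a quadratic quantity such as the planar Jacobian or the div-curl product. Coifman, Lions, Meyer and Semmes asked whether one term suffices.

Lindberg \cite{Lin15,Lin22} approached the problem by giving $\Ha^1$ the norm adapted to $Q$ and asking for an exact analogue of \eqref{e:Riesz}; see Question \ref{q:main} below. The main theorem of \cite{Lin22} gives partial results on this question in terms of the duality mapping. Suragan \cite{Sur26} has recently shown that the Jacobian is not surjective, and so the answer is negative for the planar Jacobian itself. That result does not decide the question for the G\^ateaux derivative of the Jacobian, for sums of Jacobians or for other quantities. The distinction matters: on the line, with $\mathsf H$ the Hilbert transform, $\omega^2-(\mathsf H\omega)^2$ is not surjective, yet by \eqref{e:Riesz} its derivative factorises $\Ha^1(\R)$ isometrically.

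We show that isometric factorisation is a one-dimensional phenomenon. In dimensions $n\ge2$, the optimal weak factorisations of a generic function all have infinitely many terms.

\subsection{Quadratic quantities and commutators}
We consider quantities of the type studied in \cite{CG92,CLMS93}. A Fourier multiplier and its symbol are denoted by the same letter.

\begin{assumption}\label{a:M}
The matrix $q\in\R^{d\times d}$ is symmetric. The symbol $M\colon\R^n\setminus\{0\}\to\C^{d\times m}$ is continuous, positively homogeneous of degree zero and satisfies $M(-\xi)=\overline{M(\xi)}$. The operator
\[
Q\colon H:=L^2(\R^n,\R^m)\to L^1(\R^n),\qquad Q\omega:=qM\omega\cdot M\omega,
\]
is not identically zero, and $\int_{\R^n}Q\omega=0$ for all $\omega\in H$.
\end{assumption}

For real $b\in L^\infty(\R^n)$ we have $\int b\,Q\omega=\langle T_b\omega,\omega\rangle$, where $T_b:=M^*bqM$. We set
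\[
A(\xi,\eta):=M(\xi)^*qM(\eta).
\]
On the Fourier side, the kernel of $T_b$ is a constant multiple of $\hat b(\xi-\eta)A(\xi,\eta)$. The last two conditions of Assumption \ref{a:M} therefore say that
\begin{equation}\label{e:null}
A\not\equiv0\qquad\text{and}\qquad A(\xi,\xi)=0\quad\text{for all }\xi\ne0.
\end{equation}
In particular, $T_b=M^*q[b,M]$. Examples are given in \S\ref{s:examples}.

\subsection{The abstract setting}
Let $X$ be a real Banach space with separable dual and $H$ a real Hilbert space; a complex Hilbert space is regarded as a real one. Closed unit balls and unit spheres are denoted by $\B$ and $\SSS$. We need only the following part of the standing hypotheses \cite[Assumptions 1.2--1.3]{Lin22}.

\begin{assumption}\label{a:X}
The map $b\mapsto T_b$ is linear from $X$ into the compact self-adjoint operators on $H$, and $\norm b_X\simeq\norm{T_b}=\sup_{\omega\in\SSS_H}\langle T_b\omega,\omega\rangle$.
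\end{assumption}

Following \cite{Lin22}, we write $X_Q$ for $X$ with the norm $\norm{T_b}$ and define $Q\colon H\to X_Q^*$ by $\langle b,Q\omega\rangle:=\langle T_b\omega,\omega\rangle$. Then $\norm{Q\omega}\le\norm\omega^2$, and $Q$ is weak-to-weak$^*$ continuous on bounded sets. We put
\[
\A:=\{\omega\in\SSS_H\colon\norm{Q\omega}=1\},\qquad
D(b):=\{f\in\SSS_{X_Q^*}\colon\langle b,f\rangle=1\}\quad(b\in\SSS_{X_Q}).
\]

\begin{question}[{\cite[Question 1.6]{Lin22}}]\label{q:main}
Does $Q$ map $\A$ onto $\SSS_{X_Q^*}$?
\end{question}

The set $Q(\B_H)$ is weak$^*$ compact and its support function is the norm of $X_Q$. By the Hahn--Banach theorem,
\[
Q(\A)=\SSS_{X_Q^*}\iff Q(\B_H)=\B_{X_Q^*}\iff Q(\B_H)\text{ is convex}.
\]
The last condition makes sense under Assumption \ref{a:M} alone.

\subsection{Strategy}
Suppose that $n\ge2$ and $Q(\B_H)$ is convex. We reach a contradiction in four steps.

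$\bullet$ Let $b$ be constant in one direction. If the top of the spectrum of $T_b$ requires oscillation in that direction, then a sum of dilates of $b$ has many top frequencies. Convexity makes the corresponding modes pointwise $q$-orthogonal, and there is no room for them in $\R^d$.

$\bullet$ By induction on the number of variables, the same holds when $b$ depends on one variable only. Then $\norm{T_b}$ is controlled by a Hankel operator.

$\bullet$ Convexity survives a homogenisation procedure which changes $M$. The Hankel bounds thus hold for a whole family of symbols.

$\bullet$ For an extremal symbol, these bounds split the unit sphere of $\R^n$ into two non-empty open sets. This is possible only when $n=1$.

\subsection{Main results}
The first result settles Question \ref{q:main} under Assumption \ref{a:M}. It is proved in \S\ref{s:main}; the case $n=1$ is an easy consequence of \eqref{e:Riesz}.

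\begin{theorem}\label{t:main}
Under Assumption \ref{a:M}, the set $Q(\B_H)$ is convex if and only if $n=1$ and the largest singular value of $A(1,-1)$ has multiplicity at least two.
\end{theorem}

The second result improves \cite[Theorem 1.9]{Lin22}. There, the cusco property of $D$, Fr\'echet differentiability of the norm on a dense open set, and the agreement of the norm and weak$^*$ topologies on norm-attaining functionals are obtained under a further hypothesis, \cite[Assumption 1.8]{Lin22}, which excludes the derivative of the Jacobian. No such hypothesis is needed, and each of the three conclusions holds in a stronger form. Part (iv) is the unconditional counterpart of \cite[Theorem 1.10]{Lin22}.

\begin{theorem}\label{t:duality}
Under Assumption \ref{a:X}, the following statements hold.
\begin{enumerate}
\item For every $b\in\SSS_{X_Q}$, the set $D(b)=\co Q(\ker(I-T_b)\cap\SSS_H)$ is compact and finite-dimensional, and there is $C_b<\infty$ such that
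\[
D(b')\subset D(b)+C_b\norm{b'-b}\,\B_{X_Q^*}\qquad\text{for all }b'\in\SSS_{X_Q}.
\]
In particular, $D$ is a cusco map, that is, it is norm upper semicontinuous with non-empty compact convex values.
\item The norm of $X_Q$ is real-analytic near every $b$ in a dense, relatively open subset of $\SSS_{X_Q}$. For these $b$ we have $D(b)=\{Q\omega\}$ with $\omega\in\A$.
\item If $f_j\overset{*}{\rightharpoonup}f$ in $\B_{X_Q^*}$, then $\limsup_j\norm{f_j-f}\le2\sqrt{1-\norm f}$. In particular, the norm and weak$^*$ topologies agree on the whole of $\SSS_{X_Q^*}$.
\item If $f$ is an extreme point of $\B_{X_Q^*}$, then the solutions of $Q\omega=f$ of least norm form the unit sphere of a non-zero finite-dimensional subspace of $H$.
\end{enumerate}
\end{theorem}

We call a decomposition $f=\sum_jQ\omega_j$ \emph{optimal} if $\sum_j\norm{\omega_j}^2=\norm f_{X_Q^*}$. Every $f$ has one, by Lemma \ref{l:trace}.

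\begin{corollary}\label{c:generic}
Let $n\ge2$. Suppose that Assumption \ref{a:M} holds and that $b\mapsto T_b$ extends from test functions to a map satisfying Assumption \ref{a:X} with $X=\CMO(\R^n)$.
\begin{enumerate}
\item For every $N\in\N$, the functions that have an optimal decomposition with at most $N$ terms form a closed, nowhere dense cone in $\Ha^1(\R^n)$. In particular, $Q(\A)$ is nowhere dense in $\SSS_{X_Q^*}$.
\item For $f$ in a dense $G_\delta$ subset of $\Ha^1(\R^n)$, no optimal decomposition is finite.
\item The dimensions of the sets $D(b)$, $b\in\SSS_{X_Q}$, are unbounded.
\end{enumerate}
\end{corollary}

Theorem \ref{t:duality} and Corollary \ref{c:generic} are proved in \S\ref{s:Banach}. Our results concern factorisation with no loss of norm and do not decide whether a given $Q$ is surjective. Paracommutators \cite{JP88} that are not of the form $M^*bqM$ fall outside Theorem \ref{t:main}.

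\section{Preliminaries}\label{s:prelim}
In this section Assumption \ref{a:M} is in force. We extend all linear operators to complex-valued functions and take inner products to be linear in the first variable.

\subsection{Fibre operators}
Let $V\ne\{0\}$ be a subspace of $\R^n$ and write $x=(t,y)\in V\times V^\perp$. A function on $V$ is also viewed as a function on $\R^n$ that does not depend on $y$. For $k\in V^\perp$, let $M_k$ be the multiplier on $L^2(V,\C^m)$ with symbol $M(\,\cdot+k)$. If $b\in L^\infty(V)$, the Fourier transform in $y$ turns $T_b$ into the direct integral of the operators
\[
T_b(k):=M_k^*bqM_k,\qquad k\in V^\perp.
\]
Clearly $\norm{T_b(k)}\le C\norm b_\infty$. By the homogeneity of $M$,
\begin{equation}\label{e:scaling}
T_{b(s\,\cdot)}(sk)\text{ is unitarily equivalent to }T_b(k)\qquad(s>0).
\end{equation}
Let $C_0(V)$ be the space of real continuous functions vanishing at infinity. The real span $\mathscr G(V)$ of the Gaussians $e^{-c\abs{t-t_0}^2}$, where $c>0$ and $t_0\in V$, is dense in $C_0(V)$ by the Stone--Weierstrass theorem.

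\begin{lemma}\label{l:fibres}
Let $b\in C_0(V)+iC_0(V)$. The following hold in the operator norm.
\begin{enumerate}
\item $M_k$ is continuous in $k\ne0$, and $bM_k$ is uniformly continuous in $k\in V^\perp$.
\item $T_b(k)$ is compact, continuous in $k\in V^\perp$, and tends to $0$ as $\abs k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $b\in\mathscr G(V)$. The symbol $M$ is uniformly continuous on $\{\abs\xi\ge\delta\}$ for each $\delta>0$, and $\abs{\xi+k}\ge\max\{\abs\xi,\abs k\}$ for $\xi\in V$. Moreover, $\norm{bv}_2\le C\delta^{\dim V/2}\norm b_2\norm v_2$ if $\hat v$ is supported in $\{\abs\xi\le\delta\}$. These facts give (i), and (i) gives the continuity of $T_b(k)$.

For $\zeta\in V$ and $R>0$ put
\[
h_R(\zeta):=\abs{\hat b(\zeta)}\sup\{\norm{A(\xi,\xi-\zeta)}\colon\xi\in\R^n\setminus\{\zeta\},\ \abs\xi>R\}.
\]
By \eqref{e:null} and the continuity and homogeneity of $M$, the supremum tends to zero as $R\to\infty$. Hence $\int_Ve^{\abs\zeta}h_R(\zeta)\,d\zeta\to0$. We also have
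\begin{equation}\label{e:tail}
\abs{\widehat{T_b(k)v}(\xi)}\le C(h_R*\abs{\hat v})(\xi)\qquad\text{when }\abs{\xi+k}>R.
\end{equation}
Young's inequality now shows that $T_b(k)\to0$ as $\abs k\to\infty$. It also shows that $T_b(k)$ is the norm limit of its truncations to $\abs\xi\le R$, which are Hilbert--Schmidt operators.
\end{proof}

The case $V=\R^n$ shows that $\omega_j\rightharpoonup\omega$ in $H$ implies $Q\omega_j\to Q\omega$ in distributions. For $b\in C_0(V)$ we define
\[
\lambda_b(k):=\max\sigma(T_b(k))\ge0,\qquad\Lambda_b:=\max_{k\in V^\perp}\lambda_b(k)=\max\sigma(T_b).
\]
When $\Lambda_b>0$, the set $K_b:=\{k\colon\lambda_b(k)=\Lambda_b\}$ is compact and the spaces $E_b(k):=\ker(\Lambda_b-T_b(k))$ are finite-dimensional. Complex conjugation gives $K_b=-K_b$ and $E_b(-k)=\overline{E_b(k)}$. We call $(k,v)$ a \emph{top pair} of $b$ if $v$ is a unit vector of $E_b(k)$.

If $b_j\to b$ in $C_0(V)$ and $\Lambda_b>0$, then any top pairs $(k_j,v_j)$ of $b_j$ have a subsequence that converges to a top pair of $b$. Indeed, by Lemma \ref{l:fibres} we may assume that $k_j\to k$, and then $\Lambda_bv_j=T_b(k)v_j+o(1)$ with $T_b(k)$ compact.

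\begin{definition}
The subspace $V$ is \emph{passive} if $\Lambda_b=\lambda_b(0)$ for all $b\in C_0(V)$.
\end{definition}

If $V$ is not passive, then by density there is $b\in\mathscr G(V)$ with $\Lambda_b=1>\lambda_b(0)$.

\subsection{Analyticity}
Although $M$ is only continuous, Gaussians supply the analyticity that we need. We use complex dilations in the spirit of \cite{AC71}, together with the usual proof of the analytic Fredholm theorem \cite[Theorem VI.14]{RS80}.

\begin{lemma}\label{l:analytic}
Let $b\in\mathscr G(V)$ satisfy $\Lambda_b>\lambda_b(0)$.
\begin{enumerate}
\item If $v\in E_b(k)$, then $M_kv$ is real-analytic on $V$.
\item Every line through the origin of $V^\perp$ meets $K_b$ in a finite set.
\item If $\dim V^\perp\ge2$ and $K_b$ meets every such line, then $K_b$ contains an arc that lies in a two-dimensional plane.
\end{enumerate}
\end{lemma}

\begin{proof}
We normalise $\Lambda_b=1$. For (i), let $w(\xi):=e^{\min\{\abs\xi,\rho\}}$, so that $w(\xi)\le e^{\abs{\xi-\eta}}w(\eta)$. For a large $R$ independent of $\rho$, \eqref{e:tail} gives $\norm{w\hat v}_2\le e^R\norm{\hat v}_2+\frac12\norm{w\hat v}_2$. Letting $\rho\to\infty$ we get $e^{\abs\xi}\hat v\in L^2$, and (i) follows.

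Choose $0<s_0<s_1$ with $K_b\subset\{s_0<\abs k<s_1\}$, and an open rectangle $\Omega\supset[s_0,s_1]$ whose closure lies in the sector $\abs{\arg s}<\pi/4$. In that sector, $s\mapsto b(\cdot/s)$ extends to a holomorphic map into $C_0(V)+iC_0(V)$. The compact operators $S(s,\nu):=T_{b(\cdot/s)}(\nu)$ depend continuously on $s\in\overline\Omega$ and on the unit vector $\nu\in V^\perp$. Hence there is a finite-rank orthogonal projection $P$ with $\norm{S(s,\nu)(I-P)}\le1/2$ for all $s,\nu$. Put
\[
\Delta(s,\nu):=\det\nolimits_{\ran P}\bigl(I-P(I-S(I-P))^{-1}SP\bigr),\qquad S=S(s,\nu).
\]
This function is continuous, holomorphic in $s$, and vanishes exactly when $I-S$ is not invertible. By \eqref{e:scaling}, a point $s\in[s_0,s_1]$ is a zero if and only if $s\nu\in K_b$. In particular, $s_0$ and $s_1$ are not zeros, and (ii) follows.

For (iii), let $\nu$ range over a great circle. The number of zeros of $\Delta(\cdot,\nu)$ in $[s_0,s_1]$, counted with multiplicity, is positive. By Rouch\'e's theorem it is upper semicontinuous in $\nu$, and so it is constant on an open arc around a minimiser. In that arc choose $\nu_0$ with the largest number of distinct zeros in $[s_0,s_1]$. Surround these zeros by small disjoint discs that contain no other complex zeros. For $\nu$ near $\nu_0$, each disc contains as many zeros as before, with multiplicity, and $[s_0,s_1]$ contains none outside the discs. Since the number of zeros in $[s_0,s_1]$ is constant, all zeros in the discs are real. By the choice of $\nu_0$, each disc contains exactly one distinct zero $s(\nu)$. It depends continuously on $\nu$, and $\nu\mapsto s(\nu)\nu$ traces the required arc.
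\end{proof}

\section{Operators satisfying Assumption \ref{a:M}}\label{s:examples}

\begin{example}
The planar Jacobian is $Q\omega=\abs{\mathcal S\omega}^2-\abs\omega^2$, where $\omega=u_{\bar z}\in L^2(\R^2,\R^2)$ and $\mathcal S$ is the Beurling transform. It satisfies Assumption \ref{a:M}, and also Assumption \ref{a:X} with $X=\CMO(\R^2)$ \cite{Lin15,Lin22}. The other concrete quantities of \cite[\S3.3]{Lin22} satisfy Assumption \ref{a:M} as well. They include the Hessian determinant $R_{11}\omega R_{22}\omega-(R_{12}\omega)^2$ and Wu's product $\omega\gamma-\sum_jR_j\omega R_j\gamma$.
\end{example}

\begin{example}
Let $T$ be a real singular integral operator whose multiplier is homogeneous of degree zero, continuous away from the origin and non-constant. Then $Q(\omega,\gamma)=\gamma T\omega-\omega T^*\gamma$, the quantity dual to $[b,T]$, satisfies Assumption \ref{a:M}.
\end{example}

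\begin{example}
Let $\mathcal A$ be a real homogeneous differential operator with constant coefficients and constant rank, and let $M(\xi)$ be the orthogonal projection onto $\ker\mathcal A(\xi)$. If the quadratic form $q$ vanishes on all these kernels and $Q\not\equiv0$, then Assumption \ref{a:M} holds. This covers the div-curl product in all dimensions $n\ge2$.
\end{example}

\begin{example}\label{ex:sums}
Each of Assumptions \ref{a:M} and \ref{a:X} passes from $Q$ to the sums $(\omega_1,\dots,\omega_N)\mapsto\sum_jQ\omega_j$ and to the G\^ateaux derivative $(\omega,\gamma)\mapsto Q'_\omega\gamma$. In both cases the norm of $X_Q$ is unchanged.
\end{example}

\begin{remark}
Theorem \ref{t:main} needs both the cancellation and the continuity in Assumption \ref{a:M}. The image of the unit ball is convex in every dimension for $\omega^2-\gamma^2$. The same is true of $\omega\gamma-\mathsf H_1\omega\,\mathsf H_1\gamma$, where $\mathsf H_1$ is the Hilbert transform in the first variable, as one sees by applying \eqref{e:Riesz} on each line.
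\end{remark}

\section{Banach space geometric arguments}\label{s:Banach}
In this section Assumption \ref{a:X} is in force. Let $\mathscr D$ be the set of positive trace class operators on $H$ with trace at most $1$. It is convex and weak$^*$ compact in the dual of the compact operators. The formula $\langle b,\pi\rho\rangle:=\tr(T_b\rho)$ defines a weak$^*$ continuous contraction $\pi$ from the trace class into $X_Q^*$.

\begin{lemma}\label{l:trace}
We have $\pi(\mathscr D)=\B_{X_Q^*}$, and every $f\in X_Q^*$ has an optimal decomposition.
\end{lemma}

\begin{proof}
The set $\pi(\mathscr D)\subset\B_{X_Q^*}$ is convex and weak$^*$ compact and contains $Q(\B_H)$, so it is the whole ball. If $f=\pi\rho$ has norm one, the spectral decomposition of $\rho$ gives an optimal decomposition of $f$.
\end{proof}

\subsection{The proof of Theorem \ref{t:duality}}
Part (ii) rests on standard perturbation theory \cite{Kat76}. The idea of (iii) is that of the uniform Kadec--Klee property of the trace class \cite{Len90}; see \cite{BV94} for the passage of such properties to duals of subspaces. For $b\in\SSS_{X_Q}$ we write $E_b:=\ker(I-T_b)$, a non-zero finite-dimensional space.

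\begin{proof}[Proof of \textup{(i)}]
Let $f=\sum_jQ\omega_j$ be an optimal decomposition of $f\in D(b)$. Then $\sum_j\langle T_b\omega_j,\omega_j\rangle=1=\sum_j\norm{\omega_j}^2$, so every $\omega_j$ lies in $E_b$. The set $\co Q(\SSS_{E_b})\subset D(b)$ is finite-dimensional and compact, and therefore contains $f$.

Choose $\delta>0$ such that $\norm{(I-T_b)\omega}\ge\delta\dist(\omega,E_b)$ on $H$. If $\omega\in\SSS_{E_{b'}}$, then $(I-T_b)\omega=T_{b'-b}\omega$. Thus some $\gamma\in\SSS_{E_b}$ satisfies $\norm{\omega-\gamma}\le2\norm{b'-b}/\delta$. Since $\norm{Q\omega-Q\gamma}\le2\norm{\omega-\gamma}$, we may take $C_b=4/\delta$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Fix $b\in\SSS_{X_Q}$ and a small circle around $1$. For $b'\in X$ near $b$, the corresponding Riesz projection $P_{b'}$ of $T_{b'}$ is real-analytic in $b'$, has rank $\dim E_b$, and its range contains $E_{b'/\norm{b'}}$. Hence $\dim E_b$ is upper semicontinuous on $\SSS_{X_Q}$. As it takes values in $\N$, it is locally constant on a dense open set. For $b$ in that set and $b'$ near $b$ we get $\ran P_{b'}=E_{b'/\norm{b'}}$. Fixing $\omega\in\SSS_{E_b}$, we conclude that
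\[
\norm{b'}=\langle T_{b'}P_{b'}\omega,\omega\rangle/\langle P_{b'}\omega,\omega\rangle
\]
is real-analytic near $b$. Differentiability forces $D(b)=\{Q\omega\}$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Pass to a subsequence along which $\norm{f_j-f}$ tends to its upper limit. Write $f_j=\pi\rho_j$ with $\rho_j\in\mathscr D$, and pass to a subnet with weak$^*$ limit $\rho$. Then $\pi\rho=f$ and $\tr\rho\ge\norm f$. For a finite-rank orthogonal projection $P$, the Cauchy--Schwarz inequality gives
\[
\norm{\rho_j-P\rho_jP}_1\le2\norm{(I-P)\rho_j}_1\le2\sqrt{1-\tr P\rho_j},
\]
where $\norm\cdot_1$ is the trace norm. Since $P\rho_jP\to P\rho P$ in that norm,
\[
\lim_j\norm{f_j-f}\le2\sqrt{1-\tr P\rho}+\norm{\rho-P\rho P}_1.
\]
Letting $P$ increase to $I$ proves the estimate. The last assertion follows because the weak$^*$ topology of $\B_{X_Q^*}$ is metrisable.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
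Let $E:=\{\omega\colon Q\omega=\norm\omega^2f\}$. As $f$ is extreme, the terms of an optimal decomposition of $f$ come from $E$. So $E\ne\{0\}$, and the solutions of least norm are the unit vectors of $E$. If $\omega,\gamma\in E$, the parallelogram law gives
\[
Q(\omega+\gamma)+Q(\omega-\gamma)=(\norm{\omega+\gamma}^2+\norm{\omega-\gamma}^2)f,
\]
and extremality yields $\omega\pm\gamma\in E$. Thus $E$ is a subspace. An infinite orthonormal sequence $(\omega_j)$ in $E$ would give $f=Q\omega_j\overset{*}{\rightharpoonup}0$, which is absurd.
\end{proof}

\subsection{The proof of Corollary \ref{c:generic}}
We take Theorem \ref{t:main} for granted here. The use of translations is borrowed from \cite{GKL23}.

\begin{proof}
By Example \ref{ex:sums}, it suffices to prove (i) for $N=1$. The cone $F:=\{Q\omega\colon\norm{Q\omega}=\norm\omega^2\}$ is closed by weak compactness. By Theorem \ref{t:main}, there are $g\notin F$ of arbitrarily small norm. Let $\tau_j$ be translation by $(j,0,\dots,0)$, an isometry of both $H$ and $X_Q^*$. If $f$ were an interior point of $F$, we could find $g\notin F$ and $\omega_j\in H$ with
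\[
Q\omega_j=f+\tau_jg,\qquad\norm{\omega_j}^2\le\norm f+\norm g.
\]
Along a subsequence, $\omega_j\rightharpoonup\omega$ and $\tau_j^{-1}\omega_j\rightharpoonup\gamma$, where $Q\omega=f$ and $Q\gamma=g$. Expanding $\norm{\omega_j-\omega-\tau_j\gamma}^2\ge0$ gives $\norm\omega^2+\norm\gamma^2\le\norm f+\norm g$. Hence $g\in F$, a contradiction.

Part (ii) follows from (i) and Baire's theorem. By (i) and the Bishop--Phelps theorem, some $D(b)$ contains a function with no optimal decomposition into at most $N$ terms. Theorem \ref{t:duality}(i) and Carath\'eodory's theorem then give $\dim D(b)\ge N$.
\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:main}
We fix $n,m,d$ and $q$. A symbol $M$ satisfying Assumption \ref{a:M} is called \emph{convex} if $Q(\B_H)$ is convex. Equivalently, for all $\omega_1,\omega_2\in H$ there is $\omega\in H$ with
\begin{equation}\label{e:convex}
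Q\omega=Q\omega_1+Q\omega_2,\qquad\norm\omega^2\le\norm{\omega_1}^2+\norm{\omega_2}^2.
\end{equation}

\subsection{The case $n=1$}
Write $\omega=\sqrt2\re g$ with $g\in\Ha^2(\C_+)^m$, so that $\norm\omega=\norm g$. By \eqref{e:null}, $Q\omega=\re(Sg\cdot g)$, where the dot is bilinear and $S=M(1)^TqM(1)=\overline{A(1,-1)}$ is symmetric. By Takagi's factorisation, a unitary change of coordinates turns $Sg\cdot g$ into $\sum_j\sigma_jg_j^2$. Here $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $S$. We normalise $\sigma_1=1$, and put $\sigma_2=0$ if $m=1$. Since $\re$ is injective on $\Ha^1(\C_+)$, we have to decide when
\[
\mathcal C:=\Bigl\{\sum\nolimits_j\sigma_jg_j^2\colon\sum\nolimits_j\norm{g_j}_2^2\le1\Bigr\}\subset\B_{\Ha^1(\C_+)}
\]
is convex. Given \eqref{e:Riesz}, the functions $g_1=(h_1+h_2)/2$ and $g_2=(h_1-h_2)/(2i)$ satisfy $F=g_1^2+g_2^2$ and $\norm{g_1}_2^2+\norm{g_2}_2^2=\norm F_1$. Thus $\co\mathcal C$ is always the whole ball, and so is $\mathcal C$ if $\sigma_2=1$. If $\sigma_2<1$, every element of $\mathcal C$ of norm one is a square. Then $\mathcal C$ omits the unit vectors with a simple zero in $\C_+$, and it is not convex.

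\medskip
From now on $n\ge2$, and our aim is to show that no symbol is convex.

\subsection{Hyperplanes are passive}
Let $V$ be a hyperplane and identify $V^\perp$ with $\R$. Suppose that $b\in\mathscr G(V)$ and $\Lambda_b>\lambda_b(0)$. By Lemma \ref{l:analytic}, $K_b$ is a finite subset of $\R\setminus\{0\}$. Let $\mathscr F_b$ be the finite-dimensional real space of functions
\[
u(t,y)=\sum_{k\in K_b}v_k(t)e^{iky},\qquad v_k\in E_b(k),\quad v_{-k}=\overline{v_k},
\]
with the norm $\norm u^2:=\sum_k\norm{v_k}^2$. For such $u$ we define
\[
Mu:=\sum_{k\in K_b}(M_kv_k)e^{iky},\qquad Qu:=qMu\cdot Mu=\sum_{\zeta\in K_b-K_b}\Phi_\zeta(u)e^{i\zeta y}.
\]
The function $Mu$ is $\R^d$-valued and real-analytic on $\R^n$. The coefficients $\Phi_\zeta(u)\in L^1(V)$ are quadratic in $u$, and
\begin{equation}\label{e:mean}
\int_V\beta\,\Phi_0(u)=\sum_k\langle T_\beta(k)v_k,v_k\rangle\quad(\beta\in C_0(V)),\qquad\int_Vb\,\Phi_0(u)=\Lambda_b\norm u^2.
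\end{equation}

\begin{lemma}\label{l:transfer}
If $M$ is convex, then the cone $Q(\mathscr F_b)$ is closed under addition.
\end{lemma}

\begin{proof}
Call a bounded family $U_L=(U_{L,k})_{k\in K_b}\in L^2(\R,\mathscr F_b)$ \emph{slow} if its Fourier supports shrink to $\{0\}$ as $L\to\infty$. We associate to it the functions
\[
[U_L](\cdot,y):=\sum\nolimits_kU_{L,k}(y)e^{iky},\qquad[U_L]\in H.
\]
By Lemma \ref{l:fibres}(i), $M[U_L]=\sum_k(M_kU_{L,k}(y))e^{iky}+o(1)$ in $L^2(\R^n)$. Therefore
\begin{equation}\label{e:slow}
Q[U_L]=\sum\nolimits_\zeta\Phi_\zeta(U_L(y))e^{i\zeta y}+o(1)\qquad\text{in }L^1(\R^n).
\end{equation}
The Fourier supports of the functions $y\mapsto\Phi_\zeta(U_L(y))$ also shrink to $\{0\}$.

Let $u_1,u_2\in\mathscr F_b$. Fix a real $\chi$ with $\hat\chi\in C_c^\infty(\R)$ and $\norm\chi_2=1$, and put $\chi_L(y):=L^{-1/2}\chi(y/L)$. Let $\omega_L$ be given by \eqref{e:convex} for the pair $\chi_Lu_1,\chi_Lu_2$. We have $\norm{\chi_Lu_j}^2\to\norm{u_j}^2$, and $\int b\,Q(\chi_Lu_j)\to\Lambda_b\norm{u_j}^2$ by \eqref{e:mean} and \eqref{e:slow}. Hence $(\omega_L)$ is bounded and
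\[
0\le\langle(\Lambda_b-T_b)\omega_L,\omega_L\rangle=\Lambda_b\norm{\omega_L}^2-\int b\,Q\omega_L\le o(1).
\]

Let $P_k$ be the orthogonal projection onto $E_b(k)$, and let $\delta>0$ be small. If $\dist(\kappa,K_b)>\delta$, then $\Lambda_b-T_b(\kappa)\ge c_\delta>0$. If $\abs{\kappa-k}\le\delta$ with $k\in K_b$, then $\Lambda_b-T_b(\kappa)\ge c(I-P_k)-\epsilon_\delta$, where $c>0$ is fixed and $\epsilon_\delta\to0$ as $\delta\to0$. Define $\omega_L^\delta$ by applying $\sum_k1_{\{\abs{\kappa-k}\le\delta\}}P_k$ to the Fourier transform of $\omega_L$ in $y$. This function is real, and $\limsup_L\norm{\omega_L-\omega_L^\delta}^2\le C\epsilon_\delta$. Letting $\delta=\delta_L$ tend to zero sufficiently slowly, we obtain a slow family $U_L$ with $\omega_L=[U_L]+o(1)$.

Put $\Phi:=(\Phi_\zeta)_\zeta$ and $F:=\Phi(u_1)+\Phi(u_2)$. By \eqref{e:slow} and the choice of $\omega_L$,
\[
\sum\nolimits_\zeta\bigl(\Phi_\zeta(U_L(y))-\chi_L(y)^2F_\zeta\bigr)e^{i\zeta y}\to0\qquad\text{in }L^1(\R^n).
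\]
For large $L$, each term is recovered from the sum by convolution in $y$ with a fixed Schwartz function. So each term tends to zero. As $\Phi(\mathscr F_b)$ is a cone in a finite sum of copies of $L^1(V)$,
\[
\dist(F,\Phi(\mathscr F_b))=\int_\R\dist(\chi_L(y)^2F,\Phi(\mathscr F_b))\,dy\to0.
\]
The cone is closed, because $\mathscr F_b$ is finite-dimensional and \eqref{e:mean} bounds $u$ in terms of $\Phi(u)$. Hence $F\in\Phi(\mathscr F_b)$.
\end{proof}

\begin{claim}\label{c:hyperplane}
If $M$ is convex, then every hyperplane $V$ is passive.
\end{claim}

\begin{proof}
Suppose that $b_0\in\mathscr G(V)$ satisfies $\Lambda_{b_0}=1>\lambda_{b_0}(0)$, and let $J:=d+1$.

\emph{Step 1: separating the frequencies.}
Choose $s_1,\dots,s_J>0$ linearly independent over the field generated by the finite set $K_{b_0}$. Since $0\notin K_{b_0}$, the sets $s_jK_{b_0}$ have disjoint symmetric open neighbourhoods $N_j\not\ni0$ such that
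\begin{equation}\label{e:Sidon}
(N_j+N_l)\cap(N_{j'}+N_{l'})=\emptyset\qquad\text{if }j\ne l\text{ and }\{j',l'\}\ne\{j,l\}.
\end{equation}
Here $j'=l'$ is allowed, so that $0\notin N_j+N_l$ when $j\ne l$.

\emph{Step 2: making every $N_j$ meet $K_b$.}
Fix a unit vector $e\in V$ and set $b_j(t):=b_0(s_j(t-jRe))$, where $R$ is large. By \eqref{e:scaling}, $\lambda_{b_j}(k)=\lambda_{b_0}(k/s_j)$. For $\alpha$ in the simplex $\{\alpha_j\ge0,\ \sum_j\alpha_j=J\}$, put $b_\alpha:=\sum_j\alpha_jb_j$ and $S_j:=\alpha_jT_{b_j}(k)$. By Lemma \ref{l:fibres}, the compact operators $T_{b_0(s_j\cdot)}(k)$, $k\in\R$, form a relatively norm compact set. Translations tend weakly to zero, so
\[
\norm{S_jS_l}=o(1)\qquad(j\ne l)
\]
as $R\to\infty$, uniformly in $k$ and $\alpha$.

If $\alpha_j\ge1$ is the largest coefficient and $(k,v)$ is a top pair of $b_j$, then $S_lv=o(1)$ for $l\ne j$. Hence $\Lambda_{b_\alpha}\ge\max_j\alpha_j-o(1)$. On the other hand, every top pair $(k,v)$ of $b_\alpha$ satisfies
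\begin{equation}\label{e:almost}
\sum\nolimits_lS_lv=\Lambda_{b_\alpha}v,\qquad(\Lambda_{b_\alpha}-S_l)S_lv=o(1)\quad\text{for all }l.
\end{equation}
Some $\norm{S_lv}$ is at least $1/(2J)$, and so $\Lambda_{b_\alpha}=\max_j\alpha_j+o(1)$.

Now let $\alpha$ minimise $\Lambda_{b_\alpha}$ on the simplex, and put $b:=b_\alpha\in\mathscr G(V)$. Then $\Lambda_b=1+o(1)$ and $\alpha_j=1+o(1)$ for all $j$. Since $\sup_{k\notin N_l}\lambda_{b_l}(k)<1$ independently of $R$, \eqref{e:almost} gives $S_lv=o(1)$ whenever $k\notin N_l$. We can therefore fix $R$ so that all $\alpha_j$ are positive, $K_b\subset\bigcup_jN_j$, and
\begin{equation}\label{e:delta}
\abs{\langle T_{b_l}(k)v,v\rangle-\delta_{jl}}\le\frac1{4J}\qquad\text{for all top pairs $(k,v)$ of $b$ with }k\in N_j.
\end{equation}
In particular, $\Lambda_b>\lambda_b(0)$.

Suppose that $K_b\cap N_j=\emptyset$, and let $\beta:=(J-1)b_j-\sum_{l\ne j}b_l$. By \eqref{e:delta}, every top pair of $b$ satisfies $\langle T_\beta(k)v,v\rangle\le-1/2$. However, if $\epsilon>0$ is small and $(k_\epsilon,v_\epsilon)$ is a top pair of $b+\epsilon\beta$, then minimality gives
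\[
\Lambda_b\le\Lambda_{b+\epsilon\beta}\le\Lambda_b+\epsilon\langle T_\beta(k_\epsilon)v_\epsilon,v_\epsilon\rangle.
\]
A limit of these pairs as $\epsilon\to0$ yields a contradiction. Thus $K_b$ meets every $N_j$.

\emph{Step 3: counting dimensions.}
Write $\mathscr F_b=\bigoplus_j\mathscr F^j$, where $\mathscr F^j$ consists of the elements with frequencies in $N_j$. Take a top pair $(k_j,v_j)$ with $k_j\in N_j$. The unit vectors $u_j:=\sqrt2\re(v_je^{ik_jy})$ and $u_j':=\sqrt2\re(iv_je^{ik_jy})$ of $\mathscr F^j$ satisfy $Qu_j+Qu_j'=2\Phi_0(u_j)$. By Lemma \ref{l:transfer}, there are $w_j\in\mathscr F^j$ such that
\[
Q(w_1+\dots+w_J)=\sum\nolimits_j\Phi_0(u_j).
\]
The right-hand side does not depend on $y$. The frequencies of $qMw_j\cdot Mw_l$ lie in $N_j+N_l$, so \eqref{e:Sidon} gives
\[
qMw_j\cdot Mw_l\equiv0\quad(j\ne l),\qquad\sum\nolimits_j\Phi_0(w_j)=\sum\nolimits_j\Phi_0(u_j).
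\]
Integrating the second identity against $b$ gives $\sum_j\norm{w_j}^2=J$. Integrating it against $b_l$ and using \eqref{e:mean} and \eqref{e:delta} gives $\norm{w_l}^2+1/4\ge3/4$. By \eqref{e:mean}, none of the real-analytic functions $Qw_l$ vanishes identically. So all of them are non-zero at some common point $x$. The $d+1$ vectors $Mw_l(x)\in\R^d$ then have an invertible diagonal Gram matrix with respect to $q$, which is impossible.
\end{proof}

\subsection{From hyperplanes to lines}

\begin{claim}\label{c:descent}
Let $1\le\dim V\le n-2$. If $V\oplus\ell$ is passive for every line $\ell\subset V^\perp$ through the origin, then $V$ is passive.
\end{claim}

\begin{proof}
Suppose that $b\in\mathscr G(V)$ satisfies $\Lambda_b=1>\lambda_b(0)$. Given a line $\ell$, a vector $\zeta\in\ell\setminus\{0\}$ and $\epsilon\ge0$, put
\[
\beta(t,y):=b(t)(1+\epsilon\cos(\zeta\cdot y)).
\]
Let $M'$ be the multiplier on $L^2(V\oplus\ell,\C^m)$ whose symbol is the restriction of $M$, and write $T'_\beta:=M'^*\beta qM'$. We first show that
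\begin{equation}\label{e:restrict}
\max\sigma(T_\beta)\le\max\{0,\max\sigma(T'_\beta)\}.
\end{equation}
The function $\chi_L(y):=e^{-\abs y^2/L^2}$ on $\ell$ equals $\int_\ell e^{ih\cdot y}\,d\mu_L(h)$, where the probability measures $\mu_L$ concentrate at $0$ as $L\to\infty$. By Lemma \ref{l:fibres}(i),
\[
\norm{b[M',\chi_L]}\le\int_\ell\sup_k\norm{bM_{k+h}-bM_k}\,d\mu_L(h)\to0.
\]
Hence $\norm{T'_{\beta\chi_L^2}-\chi_LT'_\beta\chi_L}\to0$. Since $\beta\chi_L^2\in C_0(V\oplus\ell)$, passivity gives $\max\sigma(T_{\beta\chi_L^2})=\max\sigma(T'_{\beta\chi_L^2})$. As $T_{\beta\chi_L^2}\to T_\beta$ strongly, \eqref{e:restrict} follows.

The operator $T'_b$ is the direct integral of $T_b(k)$ over $k\in\ell$. Thus \eqref{e:restrict} with $\epsilon=0$ shows that $K_b$ meets every line $\ell$. By Lemma \ref{l:analytic}(iii), $K_b$ contains a planar arc. The upper semicontinuous function $\dim E_b(k)$ is constant on a subarc, and there the projections onto $E_b(k)$ are Riesz projections, hence continuous. On a smaller closed subarc we can therefore choose unit vectors $v_k\in E_b(k)$ such that, for all $k,k'$ on it,
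\[
c(k,k'):=\re\langle bqM_kv_k,M_{k'}v_{k'}\rangle\ge1/2.
\]

Let $\ell$ be spanned by the difference of the endpoints of this subarc. A linear functional on the plane with kernel $\ell$ takes equal values at the endpoints. So it has an extremum at an interior point of the subarc, and it is not injective on any neighbourhood of that point in the subarc. Consequently, there are $k,k'$ on the subarc for which $\zeta:=k-k'\in\ell\setminus\{0\}$ is arbitrarily short. We fix them so that $\zeta$ is not a difference of two points of the finite set $K_b\cap\ell$.

Test $T_\beta$ on $2^{-1/2}\phi_L(y)(v_ke^{ik\cdot y}+v_{k'}e^{ik'\cdot y})$, where $\phi_L$ is an $L^2$-normalised Gaussian of width $L$ on $V^\perp$. Letting $L\to\infty$ and using Lemma \ref{l:fibres}(i), we get
\[
\max\sigma(T_\beta)\ge1+\epsilon c(k,k')/2\ge1+\epsilon/4.
\]
Next, choose a neighbourhood $N$ of $K_b\cap\ell$ in $\ell$ with $N\cap(N+\zeta)=\emptyset$. Let $P$ be the projection of $L^2(V\oplus\ell,\C^m)$ onto the functions whose frequencies in $y$ lie in $N$. Then $T'_b\le I-c(I-P)$ for some $c>0$. Also $P(T'_\beta-T'_b)P=0$, because $T'_\beta-T'_b$ shifts these frequencies by $\pm\zeta$. For unit vectors $\omega$ it follows that
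\[
\langle T'_\beta\omega,\omega\rangle\le1-c\norm{(I-P)\omega}^2+C\epsilon\norm{(I-P)\omega}\le1+C'\epsilon^2.
\]
For small $\epsilon>0$, this contradicts \eqref{e:restrict}.
\end{proof}

By Claims \ref{c:hyperplane} and \ref{c:descent}, every line through the origin is passive when $M$ is convex.

\subsection{Hankel matrices and homogenisation}
Fix a unit vector $e$ and put $a(e):=\norm{A(e,-e)}$. Let $p(t)=\sum_{l=1}^4p_le^{ilt}$. We set $p_{-l}:=\overline{p_l}$, and $p_l:=0$ if $l=0$ or $\abs l>4$. For $\xi\ne0$ we define a Hankel matrix and a Hermitian block matrix by
\[
\Gamma_p:=(p_{j+l+1})_{j,l=0}^3,\qquad\T_p(\xi):=\bigl(p_{j-l}A(\xi_j,\xi_l)\bigr)_{j,l=-4}^4,
\]
where $\xi_0:=\xi$ and $\xi_j:=\operatorname{sgn}(j)e$ for $j\ne0$.

\begin{lemma}\label{l:hom}
Suppose that $M$ is convex.
\begin{enumerate}
\item $\norm{\T_p(\xi)}\le a(e)\norm{\Gamma_p}$ for all $\xi\ne0$.
\item For $s>a(e)\norm{\Gamma_p}$, let $G_s(\xi)$ be the $(0,0)$ block of $(s-\T_p(\xi))^{-1}$. Then $G_s(-\xi)=\overline{G_s(\xi)}$, and the symbol $MG_s^{1/2}$ is convex.
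\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_R(x):=2\re p(Re\cdot x)$ for $R>0$. We begin by showing that
\begin{equation}\label{e:Hankel}
\norm{T_{b_R}}=\norm{T_{b_1}}\le a(e)\norm{\Gamma_p}.
\end{equation}
The equality holds by homogeneity. Identify $V=\R e$ with $\R$, and let $P_\pm$ be the projections onto positive and negative frequencies. For $\beta\in C_0(V)$, \eqref{e:null} shows that $T_\beta(0)$ is the sum of $P_+\beta P_-\otimes A(e,-e)$ and its adjoint. Applying the passivity of $V$ to $\pm\beta$, we get $\norm{T_\beta}=a(e)\norm{P_+\beta P_-}$. We use this for
\[
\beta_L:=2\re\Bigl(p(t)\,L\int_0^{1/L}e^{-i\theta t}\,d\theta\Bigr)\in C_0(V),\qquad L>1.
\]
The function in parentheses has positive frequencies, and multiplication by $e^{-i\theta t}$ preserves $\ran P_-$. Hence $\norm{P_+\beta_LP_-}\le\norm{P_+pP_-}$. Splitting frequencies into classes modulo $1$ gives $\norm{P_+pP_-}=\norm{\Gamma_p}$. Since $\beta_L\to b_1$ boundedly and pointwise, $T_{\beta_L}\to T_{b_1}$ strongly, and \eqref{e:Hankel} follows.

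For $\boldsymbol\omega=(\omega_j)_{j=-4}^4$ with $\omega_j\in L^2(\R^n,\C^m)$, put $\iota_R\boldsymbol\omega:=\sum_je^{ijRe\cdot x}\omega_j$. As $R\to\infty$ we have $M(\xi+jRe)\to M(\xi_j)$ boundedly. Regarding $\T_p$ as a multiplier, we deduce that
\begin{equation}\label{e:twoscale}
\norm{T_{b_R}\iota_R\boldsymbol\omega-\iota_R\T_p\boldsymbol\omega}\to0,\qquad
\langle\iota_R\boldsymbol\omega,\iota_R\boldsymbol\gamma\rangle\to\langle\boldsymbol\omega,\boldsymbol\gamma\rangle.
\end{equation}
In the first limit no index $\abs j>4$ survives, because $A(e,e)=A(-e,-e)=0$. The second limit is the Riemann--Lebesgue lemma. Now \eqref{e:Hankel}, \eqref{e:twoscale} and the continuity of $\T_p(\xi)$ give (i).

Iterating \eqref{e:twoscale} and summing the Neumann series, we find that
\[
S_R:=(s-T_{b_R})^{-1}\to G_s\qquad\text{in the weak operator topology}.
\]
In particular, $G_s$ preserves real functions, so $G_s(-\xi)=\overline{G_s(\xi)}$. The symbol $G_s$ is continuous, homogeneous of degree zero and positive definite. Thus $MG_s^{1/2}$ satisfies Assumption \ref{a:M}. To prove that it is convex, we must verify \eqref{e:convex} for the original $Q$, with $\norm\omega^2$ replaced by $\langle G_s^{-1}\omega,\omega\rangle$.

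Given $\omega_1,\omega_2\in H$, put $\omega_{j,R}:=S_RG_s^{-1}\omega_j$. Then
\[
\omega_{j,R}\rightharpoonup\omega_j,\qquad\langle S_R^{-1}\omega_{j,R},\omega_{j,R}\rangle\to\langle G_s^{-1}\omega_j,\omega_j\rangle.
\]
Let $\gamma_R$ be given by \eqref{e:convex} for the pair $\omega_{1,R},\omega_{2,R}$. Along a sequence, $\gamma_R\rightharpoonup\omega$, and weak continuity gives $Q\omega=Q\omega_1+Q\omega_2$. Since $S_R$ is positive, every $h\in H$ satisfies
\[
2\langle\gamma_R,h\rangle-\langle S_Rh,h\rangle\le\langle S_R^{-1}\gamma_R,\gamma_R\rangle
=s\norm{\gamma_R}^2-\int b_RQ\gamma_R\le\sum_{j=1}^2\langle S_R^{-1}\omega_{j,R},\omega_{j,R}\rangle.
\]
Taking $h=G_s^{-1}\omega$ and passing to the limit gives $\langle G_s^{-1}\omega,\omega\rangle\le\sum_j\langle G_s^{-1}\omega_j,\omega_j\rangle$.
\end{proof}

The choice $p(t)=e^{it}$ in (i) shows that every convex symbol satisfies
\begin{equation}\label{e:column}
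\abs{A(e,\xi)z}^2+\abs{A(-e,\xi)z}^2\le a(e)^2\abs z^2\qquad\text{for all }e,\xi\in S^{n-1},\ z\in\C^m.
\end{equation}

\subsection{Completion of the proof}
Suppose that a convex symbol exists. By \eqref{e:null} and \eqref{e:column}, it has $a(e)>0$ for some $e$. Among all convex symbols $M$ and all $e$ with $a(e)>0$, choose a pair that minimises the multiplicity $r$ of the largest singular value of $A(e,-e)$. After scaling $M$, we have $a(e)=1$. We write
\[
B:=A(e,-e),\qquad W_-:=\ker(I-B^*B),\qquad W_+:=BW_-,\qquad A_\pm(\xi):=A(\pm e,\xi),
\]
so that $\dim W_\pm=r$. From now on $p(t):=\frac34e^{it}+\frac12e^{2it}$. The non-zero eigenvalues of $\Gamma_p$ are $1$ and $-1/4$, so $\norm{\T_p(\xi)}\le1$. Let $Z(\xi)\subset\C^m$ be the space of zeroth components of the vectors in $\ker(I-\T_p(\xi))$.

To compute $Z(\xi)$, we put
\[
Cz:=(A_+(\xi)z,A_-(\xi)z),\qquad\mathcal B:=\begin{pmatrix}0&B\\B^*&0\end{pmatrix}.
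\]
The rows and columns of $\T_p(\xi)$ with indices $\pm3,\pm4$ vanish. In the variables $z_0$, $(z_1,z_{-1})$, $(z_2,z_{-2})$, the remaining part is
\[
\begin{pmatrix}0&\frac34C^*&\frac12C^*\\[2pt]\frac34C&\frac12\mathcal B&0\\[2pt]\frac12C&0&0\end{pmatrix}.
\]
A vector of $\ker(I-\T_p(\xi))$ is thus determined by $z=z_0$ through
\[
(z_1,z_{-1})=\tfrac34(I-\mathcal B/2)^{-1}Cz,\qquad(z_2,z_{-2})=\tfrac12Cz,
\]
and we obtain
\begin{equation}\label{e:Z}
Z(\xi)=\ker\bigl(I-C^*\varphi(\mathcal B)C\bigr),\qquad\varphi(x):=\frac14+\frac9{16-8x}.
\end{equation}
In particular, the set $\{(\xi,z)\colon z\in Z(\xi)\}$ is closed in $S^{n-1}\times\C^m$. The function $\varphi$ is strictly convex on $[-1,1]$, and
\begin{equation}\label{e:chord}
\varphi(x)\le1+\tfrac38x\quad\text{on }[-1,1],\qquad\text{with equality exactly at }x=\pm1.
\end{equation}
Note that $\ker(I-\mathcal B^2)=W_+\oplus W_-$. We have $Cz=(0,B^*z)$ at $\xi=e$ and $Cz=(Bz,0)$ at $\xi=-e$. So \eqref{e:Z} and \eqref{e:chord} give
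\begin{equation}\label{e:poles}
W_+\subset Z(e),\qquad W_-\subset Z(-e).
\end{equation}

\begin{claim}\label{c:Z}
If $z,z'\in Z(\xi)$, then, with $A_\pm=A_\pm(\xi)$,
\[
\langle BA_-z,A_+z'\rangle=0,\qquad A_\pm z\in W_\pm,\qquad\abs{A_+z}^2+\abs{A_-z}^2=\abs z^2.
\]
\end{claim}

\begin{proof}
Let $p^\epsilon:=p+\epsilon e^{4it}$ with $\epsilon\in\C$. The largest singular value of $\Gamma_p$ is simple, and its singular vectors are supported on the indices $0$ and $1$. The perturbation changes only the entries with $j+l=3$. Hence $\norm{\Gamma_{p^\epsilon}}=1+O(\abs\epsilon^2)$. Let $\mathbf z\in\ker(I-\T_p(\xi))$ have zeroth component $z$. By Lemma \ref{l:hom}(i),
\[
\abs{\mathbf z}^2+2\re\bigl(\epsilon\langle Bz_{-2},z_2\rangle\bigr)=\langle\T_{p^\epsilon}(\xi)\mathbf z,\mathbf z\rangle\le(1+O(\abs\epsilon^2))\abs{\mathbf z}^2.
\]
Thus $\langle BA_-z,A_+z\rangle=0$, and complex polarisation gives the first assertion. It follows that $\langle\mathcal BCz,Cz\rangle=0$. Now \eqref{e:Z}, \eqref{e:chord} and \eqref{e:column} yield
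\[
\abs z^2=\langle\varphi(\mathcal B)Cz,Cz\rangle\le\abs{Cz}^2\le\abs z^2.
\]
Equality holds throughout, and by \eqref{e:chord} this forces $Cz\in W_+\oplus W_-$.
\end{proof}

\begin{claim}\label{c:clopen}
The set $U:=\{\xi\in S^{n-1}\colon A_-(\xi)Z(\xi)=W_-\}$ is open and closed in $S^{n-1}$.
\end{claim}

\begin{proof}
If $\xi\in U$, then by Claim \ref{c:Z} the subspace $A_+(\xi)Z(\xi)$ of $W_+$ is orthogonal to $BW_-=W_+$. So it is trivial, and $A_-(\xi)\colon Z(\xi)\to W_-$ is a surjective isometry. Since preimages of a fixed vector of $W_-$ are thus bounded and the graph of $Z$ is closed, $U$ is closed.

Now let $\xi$ be sufficiently close to a point of $U$. By continuity, the range of $A_-(\xi)$ is not orthogonal to $W_-$. By the closedness of the graph of $Z$, the map $A_-(\xi)\colon Z(\xi)\to W_-$ is injective. To get $\xi\in U$, it remains to prove that $\dim Z(\xi)\ge r$.

For $s>1$, the convex symbol $MG_s^{1/2}$ of Lemma \ref{l:hom} gives rise to the matrices
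\[
A^s(\eta,\eta'):=G_s(\eta)^{1/2}A(\eta,\eta')G_s(\eta')^{1/2}.
\]
We apply \eqref{e:column} to this symbol, with $(\xi,-e)$ in place of $(e,\xi)$. Taking adjoints,
\begin{equation}\label{e:compare}
\norm{A^s(-e,\xi)}\le\norm{A^s(\xi,-\xi)}.
\end{equation}
By the spectral theorem, $G_s(\eta)\ge(s+1)^{-1}I$, and $(s-1)G_s(\eta)\to G(\eta)$ as $s\searrow1$. Here $G(\eta)$ is the $(0,0)$ block of the orthogonal projection onto $\ker(I-\T_p(\eta))$. It is positive semidefinite with range $Z(\eta)$.

By \eqref{e:poles} we have $G(-e)^{1/2}A_-(\xi)\ne0$, so the left-hand side of \eqref{e:compare} tends to infinity as $s\searrow1$. If $Z(\xi)$ were trivial, $1$ would not be an eigenvalue of $\T_p(\xi)$. Then $G_s(\xi)$ and $G_s(-\xi)=\overline{G_s(\xi)}$ would stay bounded, contrary to \eqref{e:compare}. Hence $Z(\xi)\ne\{0\}$.

Since $A_-(\xi)$ maps $Z(\xi)$ injectively into $W_-\subset Z(-e)$, the matrix $G(-e)^{1/2}A_-(\xi)G(\xi)^{1/2}$ is non-zero. Multiplying \eqref{e:compare} by $s-1$, we conclude that
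\[
\lim_{s\searrow1}(s-1)A^s(\xi,-\xi)=G(\xi)^{1/2}A(\xi,-\xi)G(-\xi)^{1/2}\ne0.
\]
By the minimality of $r$, the $r$ largest singular values of $A^s(\xi,-\xi)$ coincide. The same then holds for the non-zero limit, whose rank is therefore at least $r$. Hence $\dim Z(\xi)=\operatorname{rank}G(\xi)\ge r$.
\end{proof}

By \eqref{e:poles} and Claim \ref{c:Z}, we have $e\in U$, because $A_-(e)W_+=B^*W_+=W_-$. On the other hand, $-e\notin U$, because $A_-(-e)=0$. As $S^{n-1}$ is connected when $n\ge2$, this contradicts Claim \ref{c:clopen}. No symbol is convex, and Theorem \ref{t:main} is proved. \qed

\end{document}
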